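\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sh}{\mathsf h}
\title{Sharp Sample Complexity of Noninteractive Simulation via Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two parties hold the two halves of independent draws from a finite source and must produce outputs with a prescribed joint law without exchanging messages. We show that every $k\times m$ law attainable in the limit can be reached within total-variation distance $\varepsilon$ from $O(\log^2(km)/\varepsilon^2)$ samples. The implied constant is polynomial in the reciprocal of the smallest positive source probability. The previous bound was $(km/\varepsilon)^{A}$, with an exponent that varies with the source. We then prove a matching lower bound for every source whose maximal correlation lies strictly between zero and one, provided that $\varepsilon$ is small and $k=m$ exceeds a source-dependent power of $1/\varepsilon$. The upper bound comes from resampling a short input and repairing its marginals locally, and it extends to several parties. The lower bound uses random Gaussian codebooks.
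\end{abstract}

\section{Introduction}
In noninteractive simulation, Alice receives $X_1,\ldots,X_n$ and Bob receives $Y_1,\ldots,Y_n$, where the pairs $(X_i,Y_i)$ are independent with law $P$. Using private coins and no messages, they choose outputs in $[k]$ and $[m]$. We ask how large $n$ must be before further samples enlarge the set of attainable output laws by at most $\varepsilon$.

The problem goes back to Witsenhausen \cite{Wit75}, and its present formulation is that of Kamath and Anantharam \cite{KA16}. Computable sample bounds were found by Ghazi, Kamath, and Sudan for binary outputs \cite{GKS16} and by De, Mossel, and Neeman in general \cite{DMN18}. Ghazi, Kamath, and Raghavendra obtained a bound exponential in a polynomial of $km/\varepsilon$ \cite{GKR18}. For Gaussian sources, Heilman and Tarter gave a bound that does not involve $\varepsilon$ \cite{HT22}. The best bound we know of for general finite sources is the recent one of Wang \cite{Wan26}, namely $C_P(km/\varepsilon)^{A_P}$. The exponent supplied by that proof depends on the source and is at least $29$. For binary outputs the same paper gives another source-dependent exponent, always larger than $8$. In the neighboring setting of games with inputs, Dong, Jiang, Qin, Yao, and Zhou bound the number of noisy entangled pairs needed at fixed accuracy by a polynomial in the numbers of questions and answers \cite{DJQYZ26}. Kundu and Lalonde prove a polynomial lower bound on the number of noisy pairs needed to compute equality with constant communication \cite{KL26}.

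We prove that $C_P\log^2(km)/\varepsilon^2$ samples always suffice. Thus the exponent of the accuracy is $2$ for all sources, and the dependence on the output sizes improves exponentially. The proof has three steps. First, the parties stretch a short input to any required length by reading it at common random positions, and each corrects the letter frequencies on his or her own side. Second, an information inequality shows that the resulting small change of source has little effect on the output law, however long the protocol is. Third, the output law is shown to concentrate over the choice of positions, which can therefore be fixed in advance. No regularity lemma or invariance principle is used.

We also show that neither square in the bound can be lowered, for any source with maximal correlation in $(0,1)$. The hard target spreads its correlation evenly over $r\asymp\log^2k/\varepsilon^2$ directions. A protocol with far fewer than $r$ samples reaches few of these directions at degree one, and the target is arranged so that higher degrees cannot make up the loss.

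Several ingredients have earlier origins. Sampling from an empirical law is Efron's bootstrap \cite{Efr79}. Our use of it is a discrete counterpart of the normalized Gaussian projection of \cite{GKR18}, and our division into bias and variance follows the analysis of that projection in \cite{GKR18,Wan26}. Random hashing of coordinates also underlies the Pauli folding of \cite{DJQYZ26} and its Boolean analogue, where random signs keep the marginals uniform; that paper also controls smoothing by an entropy chain rule. The conditioning variable in Section~\ref{sec:continuity} comes from \cite{Raz98,BJKS04}, and related estimates for binary and Gaussian sources appear in \cite{HLPS19}. Reporting the index of a largest Gaussian is a familiar device in communication protocols \cite{CGMS15,HLPS19}.

\section{Main results and notation}
Fix a law $P$ on a finite set $\cX\times\cY$ whose marginals $P_X,P_Y$ charge every letter. Let $\cZ$ be the support of $P$ and put $\lambda=\min_{z\in\cZ}P(z)$, so that $|\cZ|\le1/\lambda$. The maximal correlation $\rho$ is the largest value of $\E[\phi(X)\phi'(Y)]$ over centered functions of variance at most one. It is less than one exactly when the bipartite graph with edge set $\cZ$ is connected \cite{Wit75}. Logarithms are natural, $H$ and $I$ denote entropy and mutual information, and $\TV$ is half the $\ell^1$ distance.

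Let $\Delta_k$ be the simplex of laws on $[k]$. An $n$-sample protocol is a pair $f:\cX^n\to\Delta_k$, $g:\cY^n\to\Delta_m$. Its outputs $U,V$ are drawn independently from $f(X^n)$ and $g(Y^n)$. As in \cite{Wan26}, $\cS_n=\cS_n(P;k,m)$ is the compact set of resulting laws and $\cS_\infty$ is the closure of $\bigcup_n\cS_n$. The sample complexity is
\[
N_P^{k,m}(\varepsilon)=\min\Bigl\{n:\ \max_{Q\in\cS_\infty}\min_{Q'\in\cS_n}\TV(Q,Q')\le\varepsilon\Bigr\}.
\]
For $(U,V)\sim Q$ we write $\sh(Q)=1+H(U)+H(V)\le1+\log(km)$.

For a scalar or vector function on a product probability space, $h=\sum_{T\subseteq[n]}h_T$ is the Efron--Stein decomposition and $h^{=j}=\sum_{|T|=j}h_T$. A joint law $\kappa$ defines an operator $\Gamma$ between centered functions by $\langle\phi,\Gamma\phi'\rangle=\E_\kappa[\phi(Z)\phi'(Z')]$, and $\|\Gamma\|$ is the maximal correlation of $\kappa$. Under $\kappa^{\otimes n}$ we have the standard relations
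\begin{equation}\label{eq:tensor}
\E[h(Z^n)h'(Z'^n)]=\sum_T\langle h_T,\Gamma^{\otimes T}h'_T\rangle,\qquad
\bigl\|\E[h(Z^n)\mid Z'^n]\bigr\|_2^2\le\sum_j\|\Gamma\|^{2j}\|h^{=j}\|_2^2 .
\end{equation}

Both bounds use the following local operation. For every two laws $p,p'$ on a finite set, fix a maximal coupling. It defines a channel that carries $p$ to $p'$ and alters its input with probability $\TV(p,p')$. To \emph{repair} a joint law $R$ toward a joint law $R_0$ is to apply these channels independently on the two sides, carrying each marginal of $R$ to the corresponding marginal of $R_0$.

\begin{lemma}\label{lem:repair}
The repaired law $R'$ has the marginals of $R_0$, and $\TV(R',R_0)\le3\TV(R,R_0)$.
\end{lemma}
\begin{proof}
Each side is altered with probability at most $\TV(R,R_0)$, so $\TV(R',R)\le2\TV(R,R_0)$.
\end{proof}

\subsection*{A universal rate of approximation}
Our first theorem involves the target only through the entropies of its marginals.

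\begin{theorem}\label{thm:upper}
Let $P$ be any finite source, and let $k,m\ge2$ and $D\ge1$. For every $Q\in\cS_\infty$ there is $Q'\in\cS_D$ with the same marginals such that
\begin{equation}\label{eq:upper}
\TV(Q,Q')\le\frac{120\,\sh(Q)}{\lambda^4\sqrt D}.
\end{equation}
In particular, for an absolute constant $C$ and all $0<\varepsilon<1$,
\begin{equation}\label{eq:upperN}
N_P^{k,m}(\varepsilon)\le\frac{C}{\lambda^8}\cdot\frac{\log^2(km)}{\varepsilon^2}.
\end{equation}
\end{theorem}

For binary outputs this is $O(\lambda^{-8}\varepsilon^{-2})$. On the biased binary source worked out in \cite{Wan26}, it lowers the exponent from $170/9+\delta$ to $2$.

\subsection*{A matching lower bound}
If $\rho=0$ no samples are needed, and if $\rho=1$ the parties have exact common randomness. For every other source, \eqref{eq:upperN} is attained.

\begin{theorem}\label{thm:lower}
Suppose $0<\rho<1$. There are positive constants $c_P,B_P,\varepsilon_P$, depending only on $P$, such that
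\begin{equation}\label{eq:lower}
N_P^{k,m}(\varepsilon)\ge c_P\frac{\log^2k}{\varepsilon^2}\qquad\bigl(0<\varepsilon\le\varepsilon_P,\quad m\ge k\ge\varepsilon^{-B_P}\bigr).
\end{equation}
Hence $N_P^{k,k}(\varepsilon)=\Theta_P(\log^2k/\varepsilon^2)$ throughout this range.
\end{theorem}

Letting $k\to\infty$ at fixed $\varepsilon$, and then taking $k=\lceil\varepsilon^{-B_P}\rceil$, shows that a bound of the form $C_P(\log km)^a\varepsilon^{-b}$ requires both $a\ge2$ and $b\ge2$. We do not determine the optimal rate in $\varepsilon$ when $k,m$ stay bounded, nor the exact order when $\log m$ is much larger than $\log k$. The power of $\lambda$ has not been optimized.

\subsection*{Several parties}
The definitions extend to a source $(X^1,\ldots,X^J)$ shared among $J\ge2$ parties with finite outputs $U^1,\ldots,U^J$. Put $\sh(Q)=1+\sum_jH(U^j)$, and let $X^{-j}$ collect the letters other than $X^j$. The hypothesis below holds for every source of full support.

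\begin{theorem}\label{thm:multi}
Suppose that, for each $j$, the maximal correlation between $X^j$ and $X^{-j}$ is less than one. Then every $Q\in\cS_\infty$ is within total-variation distance $6J^3\lambda^{-4}\sh(Q)/\sqrt D$ of $\cS_D$.
\end{theorem}

\noindent Sections~\ref{sec:continuity} and~\ref{sec:resampling} prove Theorems~\ref{thm:upper} and~\ref{thm:multi}. Sections~\ref{sec:codebooks} and~\ref{sec:lower} prove Theorem~\ref{thm:lower}; from the two preceding sections they use only Lemma~\ref{lem:smallset}.

\section{Continuity in the source via conditional information}\label{sec:continuity}
Fix a protocol $(f,g)$ of any length $n$, and let $L(R)=\E_{R^{\otimes n}}[f(X^n)g(Y^n)^\top]$ be its output law when it is run on a source $R$. A small change in a marginal of the source can change $L$ completely. We show that this cannot happen when the marginals are held fixed. The perturbed source may put mass outside $\cZ$.

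\begin{lemma}\label{lem:continuity}
Suppose $\rho<1$. For every law $R$ on $\cX\times\cY$ with marginals $P_X,P_Y$,
\[
\|L(R)-L(P)\|_1\le4\lambda^{-2}\,\sh(L(P))\,\|R-P\|_1 .
\]
\end{lemma}
\begin{proof}
Put $\delta=R-P$. If $\|\delta\|_1\ge\lambda/2$, the right side is at least $2$. Otherwise $R_t=P+t\delta$ is at least $\lambda/2$ on $\cZ$ for all $t\in[0,1]$. Fix $t$ and run the protocol on $R_t$. The separate laws of $U$ and $V$ do not depend on $t$.

For each $i$, toss an independent fair coin. Let $W_i$ record the coin, together with $X_i$ on heads and $Y_i$ on tails. Write $W=(W_1,\ldots,W_n)$, and use the subscript $-i$ to omit coordinate $i$. Given $W_{-i}$, the strings $X_{-i}$ and $Y_{-i}$ are independent, because one letter in each pair is known. Define the random probability vectors
\[
\varphi_i(x)=\E[f(x,X_{-i})\mid W_{-i}],\qquad \chi_i(y)=\E[g(y,Y_{-i})\mid W_{-i}].
\]
Let $d_i=\max_{x,x'}\|\varphi_i(x)-\varphi_i(x')\|_1$, and define $d_i'$ from $\chi_i$ in the same way. The product rule gives
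\begin{equation}\label{eq:derivative}
\frac{d}{dt}L(R_t)=\sum_i\E\sum_{x,y}\delta(x,y)\,\varphi_i(x)\chi_i(y)^\top .
\end{equation}
All row and column sums of $\delta$ vanish. We may therefore subtract $\varphi_i(x_0)$ from $\varphi_i(x)$ and $\chi_i(y_0)$ from $\chi_i(y)$, for fixed letters $x_0,y_0$. Hence
\begin{equation}\label{eq:derivativebound}
\Bigl\|\frac{d}{dt}L(R_t)\Bigr\|_1\le\|\delta\|_1\sum_i\E[d_id_i']\le\frac{\|\delta\|_1}2\sum_i\E[d_i^2+d_i'^2].
\end{equation}

The law of $U$ given $(X_i,Y_i,W_{-i})$ is $\varphi_i(X_i)$. Its law given $(Y_i,W_{-i})$ is $\bar\varphi_i(Y_i)$, where $\bar\varphi_i(y)=\sum_xR_t(x\mid y)\varphi_i(x)$. By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
I(X_i;U\mid Y_i,W_{-i})\ge\frac\lambda4\,\E\sum_{(x,y)\in\cZ}\|\varphi_i(x)-\bar\varphi_i(y)\|_1^2\ge\frac{\lambda^2}4\,\E d_i^2 .
\end{equation}
For the second inequality, join any two letters of $\cX$ by a simple path in the support graph. This gives $d_i\le\sum_{(x,y)\in\cZ}\|\varphi_i(x)-\bar\varphi_i(y)\|_1$, and we apply Cauchy--Schwarz with $|\cZ|\le1/\lambda$.

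Conditioning on the $i$th coin shows that $I(X_i;U\mid W)=\frac12I(X_i;U\mid Y_i,W_{-i})$. The letters $X_i$ are independent given $W$, so
\[
\sum_iI(X_i;U\mid W)\le I(X^n;U\mid W)\le H(U).
\]
Thus $\sum_i\E d_i^2\le8\lambda^{-2}H(U)$, and likewise $\sum_i\E d_i'^2\le8\lambda^{-2}H(V)$. Substitute into \eqref{eq:derivativebound} and integrate over $t$.
\end{proof}

\section{Resampling and proof of the upper bound}\label{sec:resampling}
We first record a consequence of hypercontractivity for functions of small mean.

\begin{lemma}\label{lem:smallset}
Let $p$ be a law on a finite set $\Omega$ with all atoms at least $\beta>0$. Let $h:\Omega^n\to[0,1]$ have mean $\alpha>0$ under $p^{\otimes n}$, and put $\Phi(\theta)=\sum_j\theta^j\|h^{=j}\|_2^2$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item For $0\le\theta\le1$, we have $\Phi(\theta)\le\alpha^{2-2\theta/\beta}$.
\item For $0\le\theta<1$, there is $\gamma=\gamma(\theta,\beta)\in(0,1/2]$ such that $\Phi(\theta)\le\alpha^{1+\gamma}$.
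\end{enumerate}
\end{lemma}
\begin{proof}
The general hypercontractivity theorem \cite[Chapter~10]{OD14} states that $\Phi(\theta)\le\|h\|_{q/(q-1)}^2$ whenever $q>2$ and $\theta\le\beta^{1-2/q}/(q-1)$. For $0<\theta<\beta$, take $q=1+\beta/\theta$. This yields $\Phi(\theta)\le\alpha^{2/(1+\theta/\beta)}\le\alpha^{2-2\theta/\beta}$. The remaining cases of (a) follow from $\Phi(0)=\alpha^2$ and $\Phi\le1$.

For (b), choose $t\in(0,1]$ with $(\beta/4)^t\ge\theta$. Since $\Phi(1)\le\alpha$, H\"older's inequality and (a) give $\Phi(\theta)\le\Phi(\beta/4)^t\Phi(1)^{1-t}\le\alpha^{1+t/2}$.
\end{proof}

The next lemma allows the resampling positions to be fixed. Its bound does not involve $n$. The cancellation of the degree-one term in the variance is what gives the rate $D^{-1/2}$ in place of $D^{-1/4}$.

\begin{lemma}\label{lem:concentration}
Let $p$ be a law on $\Omega$ whose atoms are multiples of $1/D$ and are at least $\beta>0$. Let $S$ be uniform among the strings in $\Omega^D$ with empirical law $p$, and let $\pi:[n]\to[D]$ be an independent uniformly random map. Pass $S\circ\pi=(S_{\pi(1)},\ldots,S_{\pi(n)})$ through any fixed channel with finite output alphabet. If $\mu$ is the law of the output and $\mu_\pi$ is its law given $\pi$, then
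\[
\E_\pi\|\mu_\pi-\mu\|_1\le\frac{4(1+H(\mu))}{\beta^4\sqrt D}.
\]
\end{lemma}
\begin{proof}
Fix an output $o$ with $\alpha=\mu(o)>0$, and let $h(z)$ be the probability that the channel returns $o$ on input $z\in\Omega^n$. For every fixed $S$, the string $S\circ\pi$ has law $p^{\otimes n}$. Thus $h$ has mean $\alpha$ under $p^{\otimes n}$. Also $\mu_\pi(o)=\E_Sh(S\circ\pi)$.

Let $S'$ be an independent copy of $S$, and let $\kappa$ be the empirical law of the $D$ pairs $(S_j,S_j')$. Both marginals of $\kappa$ equal $p$. Given $S,S'$, the pair $(S\circ\pi,S'\circ\pi)$ has law $\kappa^{\otimes n}$. With $\Gamma$ the operator of $\kappa$, equation \eqref{eq:tensor} gives
\[
\E_\pi\mu_\pi(o)^2=\E_{S,S'}\sum_T\langle h_T,\Gamma^{\otimes T}h_T\rangle .
\]
Put $\xi=\kappa-p\otimes p$. For centered $\phi,\phi'$ we have $\langle\phi,\Gamma\phi'\rangle=\sum_{z,z'}\xi(z,z')\phi(z)\phi'(z')$. Since $\E\xi=0$, we get $\E\Gamma=0$, and the terms with $|T|=1$ vanish on average. The empty set contributes $\alpha^2$. Therefore
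\begin{equation}\label{eq:variance}
\Var_\pi\mu_\pi(o)\le\E\sum_{j\ge2}\|\Gamma\|^j\|h^{=j}\|_2^2,\qquad
\|\Gamma\|\le\min\Bigl\{1,\ \beta^{-2}\max_{z,z'}|\xi(z,z')|\Bigr\}.
\end{equation}
The last bound uses $\sum_z|\phi(z)|\le\beta^{-1}\|\phi\|_{L^2(p)}$.

Set $\Lambda=2\beta^{-1}\log(e/\alpha)\ge2$. Lemma~\ref{lem:smallset}(a) gives $\Phi(\theta)\le\alpha^2e^{\Lambda\theta}$ on $[0,1]$. It follows that
\begin{equation}\label{eq:cosh}
\sum_{j\ge2}\theta^j\|h^{=j}\|_2^2\le6\alpha^2\bigl(\cosh(\Lambda\theta)-1\bigr)\qquad(0\le\theta\le1).
\end{equation}
Indeed, if $\Lambda\theta\le1$, the left side is at most $(\Lambda\theta)^2\Phi(1/\Lambda)\le e\alpha^2(\Lambda\theta)^2$. If $\Lambda\theta>1$, use $e^x\le6(\cosh x-1)$ for $x\ge1$.

Given $S$, the integer $D\kappa(z,z')$ counts the occurrences of $z'$ in a sample of $Dp(z)$ entries of $S'$ taken without replacement. The moment generating function of such a count is at most that of the binomial count obtained with replacement \cite[Theorem~4]{Hoe63}. Hoeffding's lemma then gives $\E e^{x\xi(z,z')}\le e^{x^2/(8D)}$ for all real $x$. Insert \eqref{eq:cosh} into \eqref{eq:variance}, and bound the maximum by a sum over the at most $\beta^{-2}$ pairs $(z,z')$. With $y=\Lambda\beta^{-2}/\sqrt D$, this yields
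\[
\Var_\pi\mu_\pi(o)\le6\alpha^2\beta^{-2}\bigl(e^{y^2/8}-1\bigr).
\]
For $y\le1$ the right side is at most $(\alpha y/\beta)^2$. For $y>1$ we use instead $\E|\mu_\pi(o)-\alpha|\le2\alpha$. In both cases
\[
\E_\pi|\mu_\pi(o)-\alpha|\le\frac{2\alpha y}\beta=\frac{4\alpha\log(e/\alpha)}{\beta^4\sqrt D}.
\]
Summing over $o$ proves the lemma.
\end{proof}

\subsection{Two parties}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:repair}, applied to the outputs, it suffices to show that $Q$ lies within distance $40\lambda^{-4}\sh(Q)/\sqrt D$ of $\cS_D$. Both this quantity and the distance are continuous in $Q$. We may therefore assume that $Q=L(P)$ for a protocol $(f,g)$ of some finite length $n$. Write $\sh=\sh(Q)$.

Suppose first that $\rho<1$. Each map $\pi:[n]\to[D]$ defines the following $D$-sample protocol. Let $S\in\cZ^D$ be the string of samples and $\widehat P$ its empirical law. Alice knows the marginal $\widehat P_X$. She forms $X_{\pi(1)},\ldots,X_{\pi(n)}$, passes each of these $n$ letters independently through the channel that carries $\widehat P_X$ to $P_X$, and applies $f$. Bob does the same with $\widehat P_Y$, $P_Y$, and $g$. Let $Q_\pi\in\cS_D$ be the output law, and let $Q_{\pi,p}$ be the output law conditioned on $\widehat P=p$.

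Let $R_p$ be the result of repairing $p$ toward $P$. If $\pi$ is uniformly random and $S$ has empirical law $p$, the $n$ repaired pairs are independent with law $R_p$. Thus $\E_\pi Q_{\pi,p}=L(R_p)$. By convexity,
\begin{equation}\label{eq:split}
\E_\pi\|Q_\pi-Q\|_1\le\E_{\widehat P}\|L(R_{\widehat P})-L(P)\|_1+\E_{\widehat P}\E_\pi\|Q_{\pi,\widehat P}-L(R_{\widehat P})\|_1 .
\end{equation}
We have $\E\|\widehat P-P\|_1\le\sum_z\sqrt{P(z)/D}\le(\lambda D)^{-1/2}$. Lemmas~\ref{lem:repair} and~\ref{lem:continuity} therefore bound the first term by $12\lambda^{-5/2}\sh/\sqrt D$.

In the second term, the event $\|\widehat P-P\|_1>\lambda/2$ contributes at most $4\lambda^{-3/2}/\sqrt D$ by Markov's inequality. Every other value $p$ of $\widehat P$ is at least $\lambda/2$ on $\cZ$. Given $\widehat P=p$, the string $S$ is uniform among those with empirical law $p$, and $(U,V)$ is obtained from $S\circ\pi$ by a channel that depends only on $p$. The law $L(R_p)$ has the marginals of $Q$, so its entropy is at most $\sh-1$. Lemma~\ref{lem:concentration} with $\beta=\lambda/2$ bounds the contribution of these $p$ by $64\lambda^{-4}\sh/\sqrt D$. Hence \eqref{eq:split} is at most $80\lambda^{-4}\sh/\sqrt D$, and some fixed $\pi$ does at least as well as the average.

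Now suppose that $\rho=1$. We may assume $\lambda\sqrt D\ge2$, since otherwise the claimed bound exceeds one. Both parties know which component of the support graph contains each sample. The string of $D$ component labels has atoms at most $(1-\lambda)^D\le e^{-2\sqrt D}$. Lay out these atoms as consecutive half-open intervals of $[0,1)$, and do the same for the cells of $Q$. Let the parties output the cell containing the left endpoint of the observed atom. Each cell then loses mass at most $e^{-2\sqrt D}$. The cells of mass below $e^{-\sqrt D}$ have total mass at most $H(Q)/\sqrt D$, and there are at most $e^{\sqrt D}$ others. The total-variation error is at most $H(Q)/\sqrt D+e^{-\sqrt D}\le\sh/\sqrt D$.
\end{proof}

\subsection{More than two parties}
\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Lemma~\ref{lem:concentration} does not refer to the parties, and Lemma~\ref{lem:repair} holds with $J+1$ in place of $3$. We extend Lemma~\ref{lem:continuity}, where again only the case $\|\delta\|_1<\lambda/2$ needs proof.

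Let $W_i$ record a uniformly random $j\in[J]$ together with $X_i^{-j}$. Given $W_{-i}$, the $J$ strings outside coordinate $i$ are independent. Define $\varphi_i^j$ and its diameter $d_i^j$ for party $j$ as before. The support graph between $X^j$ and $X^{-j}$ is connected by hypothesis, so \eqref{eq:pinsker} holds with $X_i^{-j}$ in the role of $Y_i$. The letter $X_i^j$ is now hidden with probability $1/J$, and hence $\sum_i\E(d_i^j)^2\le4J\lambda^{-2}H(U^j)$.

In \eqref{eq:derivative}, the rank-one matrix becomes $\bigotimes_j\varphi_i^j(x^j)$. Write each factor as its value at a fixed letter plus a difference, and expand. Terms with at most one difference are annihilated by $\delta$, whose one-party marginals vanish. Group the other terms by the positions $j<l$ of their first two differences. The sum of a group is a tensor product of these two differences with probability vectors, so it has $\ell^1$ norm at most $d_i^jd_i^l$. Since $\sum_{j<l}d_i^jd_i^l\le\frac J2\sum_j(d_i^j)^2$, we obtain
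\[
\|L(R)-L(P)\|_1\le2J^2\lambda^{-2}\sh\,\|R-P\|_1 .
\]
The argument for \eqref{eq:split} now gives $\ell^1$ error at most $(2J^2(J+1)+68)\lambda^{-4}\sh/\sqrt D\le12J^3\lambda^{-4}\sh/\sqrt D$.
\end{proof}

\section{A target from random Gaussian codebooks}\label{sec:codebooks}
For the rest of the paper, $0<\rho<1$. Fix the source-dependent constants
\[
\theta=\max\Bigl\{\rho^{1/4},\frac{1+\rho^2}2\Bigr\}<1,\qquad \gamma=\gamma(\theta,\lambda),\qquad \eta=\frac{\rho-\rho^{3/2}}{10},
\]
where $\gamma$ comes from Lemma~\ref{lem:smallset}(b). Given $k$, put
\[
\ell=\log k,\qquad w=\lfloor k^\eta\rfloor,\qquad t=\lfloor k^{1-\eta}\rfloor,\qquad s=\lfloor w^{\gamma/3}\rfloor,
\]
and let $r$ be an integer with
\begin{equation}\label{eq:range}
\ell^2\le r\le s^{1/3}.
\end{equation}
We take $k$ larger than a constant depending on $P$. Terms $o(1)$ tend to zero as $k\to\infty$, uniformly over \eqref{eq:range}. The Euclidean norm on $\R^r$ is written $|\cdot|$.

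Both outputs will lie in $\cA=[w]\times[t]$, which we regard as a subset of $[k]$ divided into $w$ groups of size $t$. Two families $(u_a)_{a\in\cA}$ and $(v_b)_{b\in\cA}$ of distinct vectors in $\R^r$ define a target law $Q$ as follows. Let $G,G'$ be standard Gaussian vectors in $\R^r$ whose coordinate pairs are independent with correlation $\rho$. Alice privately chooses a uniform group and outputs the label $a$ in that group which maximizes $\langle u_a,G\rangle$. Bob does the same with $(v_b)$ and $G'$. Every marginal atom of $Q$ is at most $1/w$.

The law $Q$ belongs to $\cS_\infty$. Indeed, take functions of $X$ and $Y$ that attain the maximal correlation. Their normalized sums over $r$ disjoint blocks of samples converge in law to $(G,G')$ as the blocks grow, and the two decision rules are continuous away from finitely many hyperplanes.

We will test a simulation of $Q$ with statistics $u_U^\top Mv_V$. A bound in total variation needs these statistics to be truncated at their typical size, so we must also control the part that is cut off. For a constant $K$, set
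\[
\tau=K\sqrt r,\qquad \operatorname{clip}(x)=\max\{-\tau,\min\{x,\tau\}\},\qquad \psi(x)=x-\operatorname{clip}(x).
\]
Call a law on $\cA$ \emph{spread} if all its atoms are at most $1/s$.

\begin{lemma}\label{lem:codebooks}
There is $K=K(\eta)\ge1$ such that, for large $k$ and every $r$ in \eqref{eq:range}, the two families can be chosen with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All vectors have norm at most $2\sqrt r$.
\item If $\mu$ is spread, then $|\sum_a\mu(a)u_a|$ and $|\sum_b\mu(b)v_b|$ are at most $2+\sqrt{2\ell}$.
\item If $\mu,\mu'$ are spread and $\|M\|_\op\le1$, then $\bigl|\sum_{a,b}\mu(a)\mu'(b)\psi(u_a^\top Mv_b)\bigr|\le\eta\ell$.
\item If $\Pi$ is an orthogonal projection of rank at least $(1-\eta)r$, then $\E_Q[u_U^\top\Pi v_V]\ge(2\rho-5\eta)\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose all vectors independently from $\mathcal N(0,I_r)$. They are almost surely distinct, and we show that each property holds with probability $1-o(1)$. We use two Gaussian inequalities. An $s\times r$ standard Gaussian matrix has operator norm greater than $\sqrt s+\sqrt r+x$ with probability at most $e^{-x^2/2}$, for $x\ge0$ \cite[Theorem~II.13]{DS01}. A Lipschitz function $Z$ of a standard Gaussian vector satisfies the Maurey--Pisier inequality \cite[Theorem~2.2]{Pis86}
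\begin{equation}\label{eq:pisier}
\|Z-\E Z\|_p\le C_0\sqrt p\,\bigl\||\nabla Z|\bigr\|_p\qquad(p\ge2),
\end{equation}
with an absolute constant $C_0$.

\smallskip\noindent\emph{Properties (i) and (ii).} The matrix inequality for a single row shows that (i) fails with probability at most $2ke^{-(\sqrt r-1)^2/2}=o(1)$. For $A\subseteq\cA$ of size $s$, let $\mathbf u_A$ be the matrix with rows $u_a$, $a\in A$, and define $\mathbf v_A$ likewise. There are at most $k^s/s!$ such sets. Taking $x=\sqrt{2s\ell}$, we find that with probability at least $1-2/s!$ they all satisfy
\begin{equation}\label{eq:submatrix}
\|\mathbf u_A\|_\op,\ \|\mathbf v_A\|_\op\le\sqrt s\,(2+\sqrt{2\ell})\le2\sqrt{s\ell}.
\end{equation}
Every spread law is a convex combination of uniform laws on sets of size $s$. So it suffices to check (ii) and (iii) for these uniform laws. Property (ii) follows from $|s^{-1}\sum_{a\in A}u_a|\le\|\mathbf u_A\|_\op/\sqrt s$.

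\smallskip\noindent\emph{Property (iii).} Condition on a family $(v_b)$ that satisfies (i) and \eqref{eq:submatrix}. Fix $M$ and sets $A,B$ of size $s$, and consider two functions of $\mathbf u_A$:
\[
Z=\sum_{a\in A,\,b\in B}\psi(u_a^\top Mv_b),\qquad \Xi=\|\mathbf u_AM\mathbf v_B^\top\|_F .
\]
The function $Z$ is odd, so $\E Z=0$. Almost everywhere its gradient is $\Psi\mathbf v_BM^\top$, where $\Psi_{ab}=\psi'(u_a^\top Mv_b)$. Since $|\psi'(x)|\le|x|/\tau$,
\[
|\nabla Z|\le\|\Psi\|_F\|\mathbf v_B\|_\op\le2\sqrt{s\ell}\;\Xi/\tau .
\]
The function $\Xi$ is $2\sqrt{s\ell}$-Lipschitz, and $\E\Xi^2=s\sum_{b\in B}|Mv_b|^2\le4s^2r$. Take $p=s\ell$. Applying \eqref{eq:pisier} to $\Xi$ and using $\ell\le\sqrt r$ gives
\[
\|\Xi\|_p\le2s\sqrt r+2C_0s\ell\le2(1+C_0)s\sqrt r .
\]
Applying it to $Z$ then gives $\|Z\|_p\le C_1s^2\ell/K$, where $C_1=4C_0(1+C_0)$. Choose $K=\max\{1,2e^4C_1/\eta\}$. By Markov's inequality,
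\[
\Pbb\bigl[|Z|/s^2>\eta\ell/2\bigr]\le e^{-4s\ell}.
\]
The operator-norm unit ball has a $(1/r)$-net of size at most $(3r)^{r^2}\le e^{r^3}\le e^{s\ell}$, and there are at most $e^{2s\ell}$ pairs $(A,B)$. Thus, with probability $1-o(1)$, we have $|Z|/s^2\le\eta\ell/2$ for all $A,B$ and all $M$ in the net. Since $\psi$ is $1$-Lipschitz, (i) shows that moving $M$ to a nearest net point changes $Z/s^2$ by at most $4\le\eta\ell/2$.

\smallskip\noindent\emph{Property (iv).} Let $\sigma$ be the mean of the maximum of $t$ independent standard normal variables. It is standard that $\sigma\le\sqrt{2\log t}$, that $\sigma^2=(2-o(1))\log t$, and that the maximum has variance at most one. Fix $z\ne0$ and write $\hat z=z/|z|$. Over the choice of the family, the vector that maximizes $\langle u_a,z\rangle$ in one group equals such a maximum times $\hat z$, plus an independent standard Gaussian vector in $z^\perp$. It has mean $\sigma\hat z$ and total variance at most $r$.

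The vector $\bar u(z)=\E[u_U\mid G=z]$ is the average of these maximizers over $w$ independent groups. Hence $\E_G|\bar u(G)-\sigma\widehat G|^2$ has expectation at most $r/w$ over the family. It is at most $1/\ell$ except with probability $r\ell/w=o(1)$. The same holds for Bob's vector $\bar v(G')$. When both bounds hold, Cauchy--Schwarz and $2\sigma/\sqrt\ell+1/\ell\le4$ give, for every $\Pi$,
\[
\E_Q[u_U^\top\Pi v_V]=\E[\bar u(G)^\top\Pi\,\bar v(G')]\ge\sigma^2\,\E[\widehat G^\top\Pi\,\widehat{G'}]-4 .
\]
By rotational invariance, $\E[\widehat G^\top\Pi\,\widehat{G'}]=r^{-1}\operatorname{rank}(\Pi)\,\E\langle\widehat G,\widehat{G'}\rangle$. The law of large numbers and bounded convergence give $\E\langle\widehat G,\widehat{G'}\rangle=\rho+o(1)$. The right side is therefore at least $(2\rho(1-\eta)^2-o(1))\ell\ge(2\rho-5\eta)\ell$.
\end{proof}

\section{The rank obstruction and proof of the lower bound}\label{sec:lower}
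Fix families as in Lemma~\ref{lem:codebooks}. Property (iv) says that the target keeps correlation close to $2\rho\ell$ after any small subspace is removed. For a protocol with few samples, we can remove the whole degree-one part, and the remaining correlation is smaller by a constant factor.

\begin{lemma}\label{lem:obstruction}
Let $k$ be large, and let $Q'\in\cS_n$ be a law on $\cA\times\cA$ whose marginal atoms are at most $1/w$. There is an orthogonal projection $\Pi$ of rank at least $r-1-n|\cX|$ such that
\[
\E_{Q'}[u_U^\top\Pi v_V]\le(2\rho^{3/2}+\eta)\ell,\qquad \bigl|\E_{Q'}\psi(u_U^\top\Pi v_V)\bigr|\le2\eta\ell .
\]
\end{lemma}
\begin{proof}
Let $(f,g)$ generate $Q'$. We first show that a noisy view of Alice's input leaves her output spread. Suppose $O$ is obtained by passing each $X_i$ independently through a channel whose input and output have squared maximal correlation at most $\theta$. The law of $U$ given $O$ is $\mu_O(a)=\E[f_a(X^n)\mid O]$. By Markov's inequality, \eqref{eq:tensor}, and Lemma~\ref{lem:smallset}(b),
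\begin{equation}\label{eq:spread}
\Pbb[\mu_O\text{ is not spread}]\le s^2\sum_a\E\mu_O(a)^2\le s^2\sum_a(\E f_a)^{1+\gamma}\le s^2w^{-\gamma}\le\frac1s .
\end{equation}
The same statement holds for Bob.

Put $F(x)=\sum_af_a(x)u_a$ and $F'(y)=\sum_bg_b(y)v_b$. Let $O$ reveal each $X_i$ independently with probability $\theta$ and erase it otherwise. This channel has squared maximal correlation $\theta$, and the component $F_T$ survives conditioning with probability $\theta^{|T|}$. Properties (i) and (ii), together with \eqref{eq:spread}, give
\begin{equation}\label{eq:energy}
\sum_j\theta^j\|F^{=j}\|_2^2=\E\Bigl|\sum_a\mu_O(a)u_a\Bigr|^2\le(2+\sqrt{2\ell})^2+\frac{4r}s=(2+o(1))\ell .
\end{equation}
The same bound holds for $F'$.

Let $\Pi$ project onto the orthogonal complement of the vectors $\E F$ and $F_{\{i\}}(x)$, for $i\in[n]$ and $x\in\cX$. It has the stated rank, and $\Pi F$ has no components of degree zero or one. By \eqref{eq:tensor}, Cauchy--Schwarz, and \eqref{eq:energy},
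\[
\E_{Q'}[u_U^\top\Pi v_V]=\E\langle\Pi F(X^n),F'(Y^n)\rangle\le\sum_{j\ge2}\rho^j\|F^{=j}\|_2\|F'^{=j}\|_2\le\Bigl(\frac\rho\theta\Bigr)^2(2+o(1))\ell .
\]
Since $(\rho/\theta)^2\le\rho^{3/2}$, this proves the first inequality.

For the second, let $W$ be the variable from Section~\ref{sec:continuity}, formed under the source $P$. A centered function $\phi$ on $\cX$ satisfies
\[
\bigl\|\E[\phi(X_i)\mid W_i]\bigr\|_2^2\le\tfrac12\|\phi\|_2^2+\tfrac12\rho^2\|\phi\|_2^2\le\theta\|\phi\|_2^2,
\]
and the same is true on $\cY$. By \eqref{eq:spread}, the laws of $U$ and $V$ given $W$ are both spread, except with probability $2/s$. Moreover, $U$ and $V$ are independent given $W$. Property (iii) applies when both laws are spread, and (i) gives $|\psi(u_U^\top\Pi v_V)|\le4r$ always. Hence $|\E_{Q'}\psi(u_U^\top\Pi v_V)|\le\eta\ell+8r/s\le2\eta\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
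Take $B_P=36/(\eta\gamma)$ and
\[
r=\Bigl\lfloor\Bigl(\frac{\eta\ell}{K\varepsilon}\Bigr)^2\Bigr\rfloor .
\]
Choose $\varepsilon_P\le\eta/(2K)$ so small that every $k\ge\varepsilon_P^{-B_P}$ is large enough for the estimates above and below. Then $r\ge\ell^2$. Also $r\le\ell^2k^{\eta\gamma/18}$, while $s^{1/3}=(1-o(1))k^{\eta\gamma/9}$. Thus \eqref{eq:range} holds. Let $Q\in\cS_\infty$ be the target given by Lemma~\ref{lem:codebooks}, viewed as a law on $[k]\times[m]$.

Suppose that $Q$ is within distance $\varepsilon$ of $\cS_n$, where $1+n|\cX|\le\eta r$. By Lemma~\ref{lem:repair}, some $Q'\in\cS_n$ has the marginals of $Q$ and satisfies $\TV(Q,Q')\le3\varepsilon$. Lemma~\ref{lem:obstruction} provides a projection $\Pi$ of rank at least $(1-\eta)r$ with
\[
\E_{Q'}\operatorname{clip}(u_U^\top\Pi v_V)\le(2\rho^{3/2}+3\eta)\ell .
\]
Under $Q$, the outputs are independent given $(G,G')$, and each is then uniform on $w\ge s$ labels. Properties (iii) and (iv) therefore give
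\[
\E_Q\operatorname{clip}(u_U^\top\Pi v_V)\ge(2\rho-6\eta)\ell .
\]
Since $2\rho-2\rho^{3/2}=20\eta$, the two expectations differ by at least $11\eta\ell$. But the clipped statistic is bounded by $\tau$, so they differ by at most $2\tau\TV(Q,Q')\le6K\sqrt r\,\varepsilon\le6\eta\ell$. This contradiction shows that $1+|\cX|\,N_P^{k,m}(\varepsilon)>\eta r$, which gives \eqref{eq:lower}. The last assertion of the theorem follows from \eqref{eq:upperN}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BJKS04} Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. System Sci.} 68 (2004), 702--732.
\bibitem{CGMS15} C.~L.~Canonne, V.~Guruswami, R.~Meka, and M.~Sudan. Communication with imperfectly shared randomness. \emph{ITCS} 2015. arXiv:1411.3603.
\bibitem{DS01} K.~R.~Davidson and S.~J.~Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, North-Holland, 2001, 317--366.
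\bibitem{DMN18} A.~De, E.~Mossel, and J.~Neeman. Non interactive simulation of correlated distributions is decidable. \emph{SODA} 2018. arXiv:1701.01485.
\bibitem{DJQYZ26} Y.~Dong, Z.~Jiang, M.~Qin, P.~Yao, and H.~Zhou. A dichotomy for $\mathsf{MIP}^*$ in the presence of unital noise. arXiv:2609.39318, 2026.
\bibitem{Efr79} B.~Efron. Bootstrap methods: another look at the jackknife. \emph{Ann. Statist.} 7 (1979), 1--26.
\bibitem{GKR18} B.~Ghazi, P.~Kamath, and P.~Raghavendra. Dimension reduction for polynomials over Gaussian space and applications. \emph{CCC} 2018. arXiv:1708.03808.
\bibitem{GKS16} B.~Ghazi, P.~Kamath, and M.~Sudan. Decidability of non-interactive simulation of joint distributions. \emph{FOCS} 2016. arXiv:1607.04322.
\bibitem{HLPS19} U.~Hadar, J.~Liu, Y.~Polyanskiy, and O.~Shayevitz. Communication complexity of estimating correlations. \emph{STOC} 2019. arXiv:1901.09100.
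\bibitem{HT22} S.~Heilman and A.~Tarter. Dimension-free noninteractive simulation from Gaussian sources. arXiv:2202.09309, 2022.
\bibitem{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{KA16} S.~Kamath and V.~Anantharam. On non-interactive simulation of joint distributions. \emph{IEEE Trans. Inform. Theory} 62 (2016), 3419--3435.
\bibitem{KL26} S.~Kundu and O.~Lalonde. Non-local games and communication complexity with noisy entanglement. arXiv:2609.05122, 2026.
\bibitem{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{Pis86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math.\ 1206, Springer, 1986, 167--241.
\bibitem{Raz98} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27 (1998), 763--803.
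\bibitem{Wan26} H.~Wang. Polynomial sample complexity of noninteractive simulation over finite alphabets. arXiv:2611.11974, 2026.
\bibitem{Wit75} H.~S.~Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.} 28 (1975), 100--113.
\end{thebibliography}
\end{document}
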